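\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\newcommand{\vndet}{{\det}_\Gamma}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\hO}{\widehat\Omega}

\title{The $L^2$-Cheeger--M\"uller theorem with boundary\\
via a Mayer--Vietoris formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

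\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wa{\ss}ermann's $L^2$-Cheeger--M\"uller theorem for flat
bundles over odd-dimensional compact manifolds with boundary. We show that relative
torsion obeys an inclusion--exclusion formula for overlapping pieces, and apply it to
the double. The passage from closed manifolds to manifolds with boundary then needs no
Witten deformation and no determinant class hypothesis on the boundary.
\end{abstract}

\section{Introduction and statement of the main results}

Ray and Singer \cite{RS} conjectured that the analytic torsion of a unitary flat bundle
over a closed manifold equals its Reidemeister torsion. Cheeger \cite{Ch} and M\"uller
\cite{Mu1} proved this. M\"uller \cite{Mu2} went on to treat unimodular bundles, and
Bismut and Zhang \cite{BZ} found the local correction term for a general flat bundle.
On infinite coverings of closed manifolds, the unitary case is due to Burghelea,
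Friedlander, Kappeler and McDonald \cite{BFKM}, and the general case to Burghelea,
Friedlander and Kappeler \cite{BFK2} and to Zhang \cite{Zh}.

A boundary contributes an extra term. For ordinary torsion it was computed by L\"uck
\cite{Lu1} and Vishik \cite{Vi} for unitary bundles and product metrics, and by
Br\"uning and Ma \cite{BM1,BM2} in general. For $L^2$-torsion, the unitary case is in
\cite{BFK1}. Wa{\ss}ermann \cite{Wa} extended it to bundles that are merely unimodular
along the boundary. This paper gives a new proof of his results.

Let $E\downarrow M$ be a flat complex vector bundle over a compact manifold, let $g$
and $h$ be metrics on $M$ and $E$, and let $\nabla_{g'}f$ be a Morse--Smale gradient
field. These data form a \emph{system} $\cD$. It is \emph{of type II} if
$f=\max f-\operatorname{dist}_{g'}(\cdot,\partial M)$ near $\partial M$, and \emph{of
product form} if $g$ and $h$ are products on a collar. When $E$ is of determinant class,
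$\cD$ has a Ray--Singer $L^2$-torsion $T^{RS}_{(2)}$, with absolute boundary
conditions, and a Morse--Smale $L^2$-torsion $T^{MS}_{(2)}$; see
Section~\ref{sec:rel}. Put $\theta(h)=\tr(h^{-1}\nabla h)$, and call $h$
\emph{unimodular} if $\theta(h)=0$. Let $\Psi(TM,g)$ be the Mathai--Quillen current
\cite[Definition 3.6]{BZ}.

\begin{theorem}\label{thm:A}
Let $\cD=(E\downarrow M,g,h,\nabla_{g'}f)$ be a type II system of product form.
Suppose that $\dim M$ is odd, $h|_{\partial M}$ is unimodular and $E\downarrow M$ is of
determinant class. Then
\[
\log\frac{T^{RS}_{(2)}(\cD)}{T^{MS}_{(2)}(\cD)}
=-\frac{\log2}{4}\,\chi(\partial M)\rk E
-\frac12\int_M\theta(h)\wedge(\nabla_{g'}f)^*\Psi(TM,g).
\]
\end{theorem}

The second result compares the analytic and the topological $L^2$-torsion for an
arbitrary Riemannian metric.

\begin{theorem}\label{thm:B}
Let $(M,g)$ be compact, connected and of odd dimension. Let $B(g)$ be the
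Br\"uning--Ma density on $\partial M$, which vanishes if $g$ is a product near
$\partial M$. If $E\downarrow M$ is $L^2$-acyclic and of determinant class, and $h$ is
a unimodular metric on $E$, then
\[
\log\frac{T^{An}_{(2)}(E\downarrow M,g,h)}{T^{Top}_{(2)}(M,E)}
=\frac12\rk E\int_{\partial M}B(g).
\]
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{Wa}, without the assumption made there that
$E|_{\partial M}$ is of determinant class.

The proof of Theorem~\ref{thm:A} in \cite{Wa} follows \cite{BFK1}. It reduces to the
closed case by means of the Witten deformation on a manifold with boundary, asymptotic
expansions of the small and large torsions, anomaly formulas, subdivisions that match
the critical points of two Morse functions, and products with $S^2$. An unpublished
proof by G.~Su is mentioned in \cite{Wa}; we have not seen it.

We start from the same closed case (Theorem~\ref{thm:closed}) and replace the whole
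reduction by one identity. The relative torsion $\cR$ is the torsion of the mapping
cone of the integration map. We prove that
\begin{equation}\label{eq:MVintro}
\cR(M_1)+\cR(M_2)=\cR(M_1\cup M_2)+\cR(M_1\cap M_2)
\end{equation}
for two overlapping pieces of a closed odd-dimensional manifold. A partition of unity
turns the complex on the left into a bounded perturbation of the complex on the right,
supported away from the boundary. In odd dimensions this perturbation can be removed
without changing the torsion. For two copies of $M$ overlapping in a collar, the union
is closed and the intersection is a cylinder, so the right side is known. Apart from
the closed case, the proof of Theorem~\ref{thm:A} uses only standard facts on heat
kernels, Morse theory and Fuglede--Kadison determinants. Theorem~\ref{thm:B} follows
from it, as in \cite{Wa}, by the anomaly formula of Ma and Zhang \cite{MZ}.

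Several ingredients are borrowed. Relative torsion and Corollary~\ref{cor:tri} go back
to Carey, Mathai and Mishchenko \cite{CMM}; for closed manifolds, the content of
Proposition~\ref{prop:rel} is in \cite{BFK2}. The variation formula and the use of
parity are those of Ray and Singer \cite{RS}. Doubling is used in \cite{Lu1,BM2},
together with an equivariant Cheeger--M\"uller theorem, which we do not need. The
closest precedent for \eqref{eq:MVintro} is Lesch's version \cite{Le} of Vishik's
gluing argument \cite{Vi}, for operators with discrete spectrum. There a gauge
transformation converts moving boundary conditions into a family with fixed domain.
Cutting and pasting with a unitary matrix of cut-off functions is familiar from Bunke's
work on $\eta$-invariants \cite{Bu}. For other analytic proofs of gluing formulas, see
\cite{PZZ,Ya}. What we add is to run the deformation on the mapping cones of
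overlapping pieces. Then the boundary conditions never move, and a spectral gap
persists even on an infinite covering.

Section~\ref{sec:cplx} proves an invariance lemma for abstract complexes, and
Section~\ref{sec:rel} introduces relative torsion. In Section~\ref{sec:main} we state
the comparison theorem for relative torsion and deduce Theorems~\ref{thm:A}
and~\ref{thm:B}. Section~\ref{sec:cyl} deals with the collar, Section~\ref{sec:MV}
proves \eqref{eq:MVintro}, and Section~\ref{sec:proof} combines the two.

\section{Torsion of Hilbert $\mathcal N(\Gamma)$-cochain complexes}\label{sec:cplx}

Fix a countable group $\Gamma$. Operators are $\Gamma$-equivariant, and traces, trace
norms and dimensions are taken in the von Neumann sense \cite{Lu2}. A bounded operator
with finite-dimensional source or target is of trace class.

A \emph{complex} $(H,d)$ is a cochain complex of Hilbert $\mathcal N(\Gamma)$-modules of
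finite length, with closed and densely defined differential. We write $D=d+d^*$ and
$\Delta=D^2$. The degree operator is $Q$, and $\Str=\Tr((-1)^Q\,\cdot\,)$. We call a
complex
\begin{itemize}
\item \emph{finite} if $\dim H<\infty$ and $d$ is bounded;
\item \emph{exact} if $\ker d=\im d$, without closure; equivalently, $D$ has a bounded
inverse;
\item \emph{regular} if $e^{-t\Delta}$ is of trace class for $t>0$ and
$\Str(Qe^{-t\Delta})=\sum_{j=0}^ma_jt^{-j/2}+O(t^{1/2})$ as $t\to0$, for some $m$ and
$a_j$.
\end{itemize}
An exact regular complex satisfies the McKean--Singer formula $\Str e^{-t\Delta}=0$.
Its torsion is
\[
\tau(H,d)=-\frac12\frac{d}{dz}\Big|_{z=0}\frac1{\varGamma(z)}
\int_0^\infty t^{z-1}\Str(Qe^{-t\Delta})\,dt .
\]
For a finite complex $(C,\partial)$ of determinant class, put
$\tau(C)=\sum_k(-1)^{k+1}\log\vndet\partial^k$. The two definitions agree on finite
exact complexes. The cone of a bounded cochain map $F\colon(H,d)\to(C,\partial)$ is
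\[
\Cone(F)^k=H^k\oplus C^{k-1},\qquad (x,y)\mapsto(dx,\,Fx-\partial y).
\]
If the cone is exact, it is contractible, so $F$ is a homotopy equivalence. We need two
textbook facts, in which $H^k(F)$ is the map on reduced cohomology.

\begin{proposition}[{\cite[Theorems 2.19 and 3.35(5), Lemma 3.44]{Lu2}}]\label{prop:fin}
Let $F\colon C\to C'$ be a bounded cochain map of finite complexes.
\begin{enumerate}
\item[(a)] Suppose that $\Cone(F)$ is exact. Then each $H^k(F)$ is an isomorphism, and
$C$ is of determinant class if and only if $C'$ is. In that case
\[
\tau(\Cone F)=\tau(C)-\tau(C')-\sum\nolimits_k(-1)^k\log\vndet H^k(F).
\]
\item[(b)] If $F$ is an isomorphism, and $C$ is of determinant class with zero reduced
cohomology, then $\tau(C')-\tau(C)=\sum_k(-1)^k\log\vndet F^k$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:duh}
Let $D$ be self-adjoint, with $e^{-tD^2}$ of trace class for all $t>0$. Let $D'=D+B$
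with $B$ bounded and self-adjoint. Then $e^{-tD'^2}$ is of trace class and is a $C^1$
function of $B$ in trace norm. Moreover,
\[
\|e^{-tD'^2}-e^{-tD^2}\|\le4\sqrt t\,\|B\| ,
\]
both for the operator norm and, if $B$ is of trace class, for the trace norm.
\end{lemma}

\begin{proof}
By the min--max principle, the spectral density function of $|D'|$ at $\lambda$ is at
most that of $|D|$ at $\lambda+\|B\|$. So $e^{-tD'^2}$ is of trace class, with bounds
that are locally uniform in $B$. Duhamel's formula reads
\begin{equation}\label{eq:duh}
e^{-tD^2}-e^{-tD'^2}=\int_0^t\Big(D'e^{-(t-r)D'^2}Be^{-rD^2}
+e^{-(t-r)D'^2}BDe^{-rD^2}\Big)\,dr .
\end{equation}
The estimates follow from $|x|e^{-rx^2}\le r^{-1/2}$. Differentiability follows too,
because one of the two heat operators in each term has time at least $t/2$ and can be
estimated in trace norm.
\end{proof}

Call a continuous function $q$ on $[0,1]\times(0,\infty)$ \emph{negligible} if
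\begin{equation}\label{eq:negl}
q(s,t)=\sum_{j=1}^mc_j(s)\,t^{-j/2}+O(t^{1/2})\qquad(t\to0)
\end{equation}
uniformly in $s$, with continuous $c_j$. The point is that there is no constant term.

\begin{lemma}[Invariance]\label{lem:inv}
Let $(H,d_s)$, $0\le s\le1$, be exact complexes such that $(H,d_0)$ is regular and
$d_s-d_0$ is a polynomial in $s$ with bounded coefficients. Let $X$ be a bounded
operator of degree $0$ that preserves $\dom d_0$, and suppose that
\[
\dot d_s=c(s)\,[d_s,X]\qquad(0<s\le1)
\]
for a continuous real function $c$ on $(0,1]$. If
$\Str Q(e^{-t\Delta_s}-e^{-t\Delta_0})$ and $\Str(Xe^{-t\Delta_s})$ are negligible, then
$(H,d_1)$ is regular and $\tau(H,d_1)=\tau(H,d_0)$.
\end{lemma}

\begin{proof}
Put $q(s,t)=\Str Q(e^{-t\Delta_s}-e^{-t\Delta_0})$, with expansion \eqref{eq:negl}. All
$(H,d_s)$ are clearly regular. By compactness the $D_s$ have a common spectral gap, so
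the heat traces decay exponentially as $t\to\infty$, uniformly in $s$. Hence
\[
\sigma(s)=\int_0^\infty\Big(q(s,t)-\sum_{j=1}^mc_j(s)t^{-j/2}\Big)\frac{dt}t
\]
is continuous on $[0,1]$, with $\sigma(0)=0$. It is the value at $z=0$ of the continued
Mellin transform of $q(s,\cdot)$, so $\tau(H,d_s)-\tau(H,d_0)=-\sigma(s)/2$. It is also
the constant term of $\int_t^\infty q(s,r)\,dr/r$ as $t\to0$.

We drop the index $s$ for a moment. Formula \eqref{eq:duh}, cyclicity of the trace and
$[Q,D]=d-d^*$ give
\[
\partial_sq=t\Str\big(\dot D(d-d^*)e^{-t\Delta}\big)
=-2t\re\Str(\dot d\,d^*e^{-t\Delta}).
\]
Splitting $e^{-t\Delta}$ into two halves and moving $d$ around the supertrace gives
$\Str(dXd^*e^{-t\Delta})=-\Str(Xd^*d\,e^{-t\Delta})$. Therefore
\[
\partial_sq=2t\,c(s)\re\Str(X\Delta e^{-t\Delta})
=-2t\,c(s)\,\partial_t\re\Str(Xe^{-t\Delta}).
\]
For $0<a\le1$, integration yields
\[
\int_t^\infty\big(q(1,r)-q(a,r)\big)\frac{dr}r
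=2\int_a^1c(s)\re\Str(Xe^{-t\Delta_s})\,ds .
\]
The right side has no constant term as $t\to0$. Thus $\sigma(1)=\sigma(a)$, and we let
$a\to0$.
\end{proof}

\begin{corollary}\label{cor:tri}
Let $(H',d')$ and $(H'',d'')$ be regular. Let $H=H'\oplus H''$ carry a differential
$\left(\begin{smallmatrix}d'&\beta\\0&d''\end{smallmatrix}\right)$ with $\beta$ bounded
and of trace class. Then $H$ is regular. If two of the three complexes are exact, so is
the third, and $\tau(H)=\tau(H')+\tau(H'')$.
\end{corollary}

\begin{proof}
Regularity follows from Lemma~\ref{lem:duh}, and exactness from the long exact sequence
in algebraic cohomology. Define $d_s$ by replacing $\beta$ with $s\beta$; these
differentials are exact for the same reason. The projection $X$ onto $H''$ satisfies
$\dot d_s=s^{-1}[d_s,X]$ and $\Str(Xe^{-t\Delta_0})=\Str e^{-t\Delta''}=0$. By
Lemma~\ref{lem:duh}, both functions in Lemma~\ref{lem:inv} are $O(t^{1/2})$.
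\end{proof}

\section{Relative torsion}\label{sec:rel}

From now on a \emph{system} $\cD=(E\downarrow M,g,h,\nabla_{g'}f)$ includes a principal
$\Gamma$-covering $\widetilde M$ of the compact manifold $M$. Neither need be
connected. Theorems~\ref{thm:A} and~\ref{thm:B} concern the universal covering. We
require $(f,g')$ to be a \emph{Morse--Smale pair}, in the following sense:
\begin{itemize}
\item $\nabla_{g'}f$ points strictly outward along $\partial M$;
\item near each critical point there are coordinates in which $g'$ is Euclidean and
$f=\mathrm{const}+\frac12\sum\pm x_i^2$;
\item the unstable manifolds $W^-(p)$ and the stable manifolds $W^+(q)$ of
$-\nabla_{g'}f$ meet transversally.
\end{itemize}
This covers the type II pairs of \cite{Wa}, but $f$ need not be constant on
$\partial M$. The union $K(M)$ of the unstable manifolds is a compact subset of the
interior $M^\circ$.

\subsection{The Morse--Smale and Ray--Singer $L^2$-torsions}

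The Morse--Smale complex $(C(M),\partial)$ is, in degree $k$, the $\ell^2$-sum of the
Hermitian fibres of $\widetilde E$ at the critical points of index $k$ in
$\widetilde M$. Its differential is the signed sum of parallel transports along
connecting trajectories. It is a finite complex with Euler characteristic
$\chi(M)\rk E$.

Let $(\Omega(M),d)$ be the complex of $L^2$-forms on $\widetilde M$ with values in
$\widetilde E$. We give $d$ its maximal domain, which amounts to absolute boundary
conditions. By the usual heat expansion, $\Omega(M)$ is regular and
$\Tr e^{-t\Delta}=O(t^{-\dim M/2})$; see \cite{LS,MZ}. Integration over the unstable
manifolds defines a cochain map $\Int$ to $C(M)$, which is bounded on Sobolev spaces of
sufficiently high order \cite[Appendix]{BZ}, \cite{BFK2}. It induces maps
$\Theta^k\colon\ker\Delta_k\to H^k(C(M))$ to reduced cohomology.

In the determinant class case, with $\Delta_k^\perp$ the restriction of $\Delta_k$ to
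$(\ker\Delta_k)^\perp$, the torsions of \cite{Wa} are
\begin{align*}
\log T^{An}_{(2)}&=\sum_k\frac{(-1)^{k+1}k}2\Big(\frac d{dz}\Big|_{z=0}
\frac1{\varGamma(z)}\int_0^1t^{z}\Tr e^{-t\Delta_k^\perp}\frac{dt}t
+\int_1^\infty\Tr e^{-t\Delta_k^\perp}\frac{dt}t\Big),\\
\log T^{RS}_{(2)}&=\log T^{An}_{(2)}-\sum_k(-1)^k\log\vndet\Theta^k,
\qquad\qquad\log T^{MS}_{(2)}=\tau(C(M)).
\end{align*}

\subsection{The mapping cone}

Let $\varphi$ be a smooth even real function with $\varphi(0)=1$ and
$\varphi(x)=O(|x|^{-l})$ for a sufficiently large $l$. By elliptic regularity,
\[
F=\Int\circ\,\varphi(D)\colon\Omega(M)\to C(M)
\]
is a bounded cochain map. Its cone is regular by Corollary~\ref{cor:tri}.

\begin{dfn}
Put $\hO(\cD)=\Cone(F)$. We call $\cD$ \emph{exact} if $\hO(\cD)$ is exact. Its
\emph{relative torsion} is then $\cR(\cD)=\tau(\hO(\cD))$. We write $\hO(M)$ and
$\cR(M)$ when the system is understood.
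\end{dfn}

\begin{proposition}\label{prop:rel}
Exactness of $\cD$ and the number $\cR(\cD)$ do not depend on $\varphi$. If $\cD$ is
exact, the following hold.
\begin{enumerate}
\item[(a)] For $c>0$, $\Cone(cF)$ is exact with torsion $\cR(\cD)-\chi(M)\rk E\,\log c$.
\item[(b)] Each $\Theta^k$ is an isomorphism, and $\Omega(M)$ is of determinant class
if and only if $C(M)$ is. In that case $\cR(\cD)=\log(T^{RS}_{(2)}/T^{MS}_{(2)})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Split $\Omega(M)=\Omega_0\oplus\Omega_1$ into the spectral subspaces of $\Delta$ for
$[0,1]$ and $(1,\infty)$. Then $\Omega_0$ is finite, and $\Omega_1$ is exact and
regular. By Corollary~\ref{cor:tri}, $\Cone(cF)$ is exact if and only if its subcomplex
$\Cone(cF|_{\Omega_0})$ is, and then
\begin{equation}\label{eq:split}
\tau(\Cone(cF))=\tau(\Cone(cF|_{\Omega_0}))+\tau(\Omega_1).
\end{equation}
On $\Omega_0$ we have $\varphi(D)-1=dS+Sd$, where $S=d^*\psi(D)$ and
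$\psi(x)=(\varphi(x)-1)/x^2$. Hence $(x,y)\mapsto(x,\,c(y+\Int Sx))$ is an isomorphism
from $\Cone(\Int|_{\Omega_0})$ to $\Cone(cF|_{\Omega_0})$. It is triangular with
diagonal entries $1$ and $c$. So Proposition~\ref{prop:fin}(b) gives both the
independence of $\varphi$ and (a).

For (b), apply Proposition~\ref{prop:fin}(a) to $F|_{\Omega_0}$, which induces $\Theta$
on cohomology. Insert the result in \eqref{eq:split}, and use
$\log T^{An}_{(2)}=\tau(\Omega_0)+\tau(\Omega_1)$. This last identity holds because the
bracket in the definition of $T^{An}_{(2)}$, evaluated on $e^{-t\lambda}$, equals
$-\log\lambda$.
\end{proof}

\section{The main results in terms of relative torsion}\label{sec:main}

Our starting point is the theorem for closed manifolds.

\begin{theorem}[{\cite[Proposition 2.5, Theorem 0.1]{BFK2},
\cite[Theorem 4.2]{Zh}}]\label{thm:closed}
Every system $\cD$ over a closed manifold $N$ is exact, and
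\[
\cR(\cD)=-\frac12\int_N\theta(h)\wedge(\nabla_{g'}f)^*\Psi(TN,g).
\]
\end{theorem}

No determinant class condition is needed here. The cone in \cite{BFK2} is ours for
$\varphi(x)=(1+x^2)^{-l/2}$, and the results there are applied on each component of $N$
to the bundle $(\widetilde N\times_\Gamma\ell^2\Gamma)\otimes E$. That paper uses the
reciprocal torsion and normalizes $\theta$ differently. Its formula is the same for
every $\Gamma$, and we have written it as in \cite[Theorem 0.2]{BZ} and \cite{Wa}.

We shall prove the following.

\begin{theorem}\label{thm:main}
Let $\cD$ be a type II system of product form, with $\dim M$ odd and $h|_{\partial M}$
unimodular. Then $\cD$ is exact, and
\[
\cR(\cD)=-\frac{\log2}4\,\chi(\partial M)\rk E
-\frac12\int_M\theta(h)\wedge(\nabla_{g'}f)^*\Psi(TM,g).
\]
\end{theorem}

Theorem~\ref{thm:A} follows at once by Proposition~\ref{prop:rel}(b).

For Theorem~\ref{thm:B}, recall that $\log T^{Top}_{(2)}(M,E)$ is the torsion $\tau$ of
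the twisted cellular $L^2$-cochain complex of a finite CW complex in the simple
homotopy type of $M$. One trivializes $\widetilde E=\widetilde M\times V$ flatly,
chooses a lift of each cell, and uses one fixed inner product on $V$ over these lifts.
Under the hypotheses of Theorem~\ref{thm:B} the choices do not matter; see \cite{Lu3}.

We also need a special case of the anomaly formula of Ma and Zhang \cite{MZ}, which
extends \cite{BM1}. Let $E$ be $L^2$-acyclic and of determinant class, and let $h$ and
$h_0$ be unimodular metrics that induce the same metric on $\det E$. Then, for all $g$
and $g_0$,
\begin{equation}\label{eq:anom}
\log\frac{T^{An}_{(2)}(E\downarrow M,g,h)}{T^{An}_{(2)}(E\downarrow M,g_0,h_0)}
=\frac12\rk E\int_{\partial M}\big(B(g)-B(g_0)\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose a type II system of product form with metrics $g_0$ and $h_0$, where $h_0=h$ over
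$\partial M$. Since $\det h$ is parallel, $\det h_0=\det h$ on a collar. After rescaling
$h_0$ by a function equal to $1$ there, this holds everywhere. Acyclicity gives
$\chi(M)=0$, hence $\chi(\partial M)=2\chi(M)=0$, and also $T^{RS}_{(2)}=T^{An}_{(2)}$.
By Theorem~\ref{thm:A}, $T^{An}_{(2)}(E\downarrow M,g_0,h_0)=T^{MS}_{(2)}$.

The unstable manifolds are the cells of a CW complex in the simple homotopy type of $M$,
whose cochain complex is $C(M)$ \cite[Theorems 3.8, 3.9]{Qin}. The inner products that
$h_0$ defines on $V$ at the lifted critical points all have the same determinant. By
Proposition~\ref{prop:fin}(b), replacing all of them by one of them does not change the
torsion. So $T^{MS}_{(2)}=T^{Top}_{(2)}$. Now apply \eqref{eq:anom}, with $B(g_0)=0$.
\end{proof}

\section{Cylinders and subdivision of the collar}\label{sec:cyl}

Take a system over a closed manifold $Y$, with metric $g_Y$ and Morse--Smale pair
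$(f_Y,g_Y')$. Its \emph{cylinder} is the system over $Z=Y\times[0,2a]$ with the
pulled-back covering and Hermitian flat bundle, the metric $g_Y+du^2$, and the pair
\[
\big(f_Y+\tfrac12(u-a)^2+\mathrm{const},\ g_Y'+du^2\big).
\]
It is invariant under $u\mapsto2a-u$. Its unstable manifolds are those of $Y\times\{a\}$,
so $C(Z)=C(Y)$.

\begin{proposition}\label{prop:cyl}
The cylinder is exact, and $\cR(Z)=\cR(Y)-\frac{\log2}2\chi(Y)\rk E$.
\end{proposition}

\begin{proof}
Put $\ell=2a$ and $e=\chi(Y)\rk E$. The de Rham complex of $[0,\ell]$ is the orthogonal
sum of the constants and an exact complex. In each of the degrees $0$ and $1$, the
Laplacian of the latter has the simple eigenvalues $(\pi m/\ell)^2$, $m\ge1$. Tensoring
with $\Omega(Y)$ gives $\Omega(Z)=\Omega'\oplus\Omega''$, with $\Omega''$ exact.

Pull-back multiplied by $\ell^{-1/2}$ is a unitary isomorphism of complexes
$\Omega(Y)\to\Omega'$. It identifies $F_Z|_{\Omega'}$ with $\ell^{-1/2}F_Y$. By
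Theorem~\ref{thm:closed} and Proposition~\ref{prop:rel}(a), $\Cone(F_Z|_{\Omega'})$ is
exact with torsion $\cR(Y)+\frac e2\log\ell$.

The $L^2$-index theorem \cite{At} gives $\Str\exp(-t\Delta_Y)=e$. On $\Omega''$ we
therefore have $\Str(Q\exp(-t\Delta))=-e\sum_{m\ge1}\exp(-t\pi^2m^2/\ell^2)$. With the
Riemann zeta function $\zeta$,
\[
\tau(\Omega'')=\frac e2\,\frac d{dz}\Big|_{z=0}(\ell/\pi)^{2z}\zeta(2z)
=-\frac e2\log(2\ell).
\]
By Corollary~\ref{cor:tri}, $\hO(Z)$ is exact and $\cR(Z)$ is the sum of these two
torsions.
\end{proof}

Next we change the Morse function so that the collar of $M$ begins with a cylinder.

\begin{proposition}\label{prop:collar}
Let $\cD$ be a type II system of product form, and let $Y=\partial M$. There are a
product collar $L=Y\times[0,6a]$ and a system $\cD_1$, obtained by changing $(f,g')$
inside $L$, with the following properties.
\begin{enumerate}
\item[(a)] The restriction of $\cD_1$ to $Z=Y\times[0,2a]$ is a cylinder.
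\item[(b)] If $\cD_1$ is exact, then so is $\cD$, and $\cR(\cD)=\cR(\cD_1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u$ be the $g$-distance to $Y$. Take $a$ so small that $g$ and $h$ are products on
$L$, that $L$ misses $K(M)$, and that $\partial_uf<0$ on $L$. Choose a Morse--Smale pair
$(f_Y,g_Y')$ on $Y$. Choose a function $w$ on $[0,6a]$ whose only critical points are
$a$ and $3a$, with
\[
w=w(a)+\tfrac12(u-a)^2\ \text{ on }[0,2a],\qquad
w=w(3a)-\tfrac12(u-3a)^2\ \text{ near }3a .
\]
Add a constant to $w$ so that $w+f_Y>f$ on $L$. Let $\kappa(u)$ be smooth and
non-increasing, equal to $1$ for $u\le4a$ and to $0$ for $u\ge5a$. Put
\[
f_1=\kappa\,(w+f_Y)+(1-\kappa)f,\qquad g_1'=\kappa\,(g_Y'+du^2)+(1-\kappa)g' .
\]
For $3a<u\le 6a$ we have
$\partial_uf_1=\kappa w'+(1-\kappa)\partial_uf+\kappa'(w+f_Y-f)<0$. So the new critical
points are the points $(q,a)$ and $(q,3a)$, with $q$ critical for $f_Y$.

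The flow is unchanged near the old unstable manifolds, and it is a product near the
invariant set $Y\times[a,3a]$. Thus transversality can fail only along trajectories from
a point $(q,3a)$ to an old critical point. These cross $Y\times\{4a\}$ once, in
$W^-(q)\times\{4a\}$. By Sard's theorem, an arbitrarily small isotopy of $Y$ makes all
$W^-(q)$ transverse to the traces of the old stable manifolds on this level. As in
\cite{Sm}, we realize the isotopy by a small change of the gradient field, hence of
$g_1'$, with compact support in $Y\times(3a,4a)$. This affects neither those traces nor
any other connecting trajectory. We obtain a system $\cD_1$ satisfying (a).

No trajectory runs from an old critical point to a new one. Hence the new critical
points span a finite subcomplex $A$ of $\hO(\cD_1)$, with quotient $\hO(\cD)$. Since the
flow on $Y\times[a,3a]$ is a product, $A$ is isometric, up to a shift of degree, to the
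cone of the identity of $C(Y)$. Its Laplacian is $1+\Delta_{C(Y)}$ on both copies of
$C(Y)$. So $A$ is exact and $\Str(Qe^{-t\Delta_A})=\pm\chi(Y)\rk E\,e^{-t}$, which gives
$\tau(A)=0$. Corollary~\ref{cor:tri} now yields (b).
\end{proof}

\section{Heat expansions and the Mayer--Vietoris formula}\label{sec:MV}

Fix a system over a closed manifold $N$ of odd dimension $n$. Let $M_1$ and $M_2$ be
compact submanifolds of codimension $0$ whose interiors cover $N$, with the gradient
pointing strictly outward along each $\partial M_i$. Then $Z=M_1\cap M_2$ is a manifold
with boundary $\partial M_1\sqcup\partial M_2$. The negative gradient flow maps each of
$M_1$, $M_2$ and $Z$ into itself, so each of them inherits a system.

\begin{theorem}\label{thm:MV}
If the system over $Z$ is exact, then so are those over $M_1$ and $M_2$, and
\[
\cR(M_1)+\cR(M_2)=\cR(N)+\cR(Z).
\]
\end{theorem}

\subsection{Heat expansions}

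The operators compared below are de Rham operators with absolute boundary conditions,
their direct sums, and perturbations of these by self-adjoint bundle endomorphisms. For
each such $D$, multiplication by $\eta\in C_c^\infty(\widetilde N)$ preserves $\dom D$,
and $\|[D,\eta]\|\le\sup|d\eta|$. So $e^{i\xi D}$ enlarges supports by at most $|\xi|$.
Uniqueness for the wave equation and Fourier inversion give the usual consequence
\cite{CGT}:
\begin{itemize}
\item[(FP)] If $\supp\hat\varphi\subset(-\delta,\delta)$, and $D$ and $D'$ agree on the
$2\delta$-neighbourhood of $\supp\omega$, then $\varphi(D)\omega=\varphi(D')\omega$.
This form is supported within distance $\delta$ of $\supp\omega$.
\end{itemize}

Let $H=\hO(N)\oplus\hO(Z)$, with the direct sum differential $d$ and its Laplacian
$\Delta$. A $2\times2$ matrix of smooth endomorphisms of $\Lambda T^*N\otimes E$ over
$Z$ acts on $\Omega(N)\oplus\Omega(Z)\subset H$: restrict to $\widetilde Z$, apply the
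lifted matrix, and extend the first component by zero. Call an operator on $H$
\emph{local} if it is the sum of such a matrix and a bounded operator of trace class.
Call it \emph{interior} if the matrix can be chosen to vanish near $\partial Z$. The
local operators form a $*$-algebra, in which the interior ones form an ideal.

\begin{lemma}\label{lem:heat}
Let $d_s$, $0\le s\le1$, be differentials on $H$ such that $d_s-d$ is a polynomial in
$s$ with interior coefficients. If $X$ is local, or if $X=Q$, then
$\Str X(e^{-t\Delta_s}-e^{-t\Delta})$ is negligible.
\end{lemma}

\begin{proof}
By the two estimates of Lemma~\ref{lem:duh}, we may discard the trace class parts of
$X$, $d_s+d_s^*$ and $d+d^*$ at the cost of a uniform error $O(t^{1/2})$. This removes
the Morse--Smale complexes. We are left with
\[
q(s,t)=\Str X\big(e^{-t(D+B_s)^2}-e^{-tD^2}\big),\qquad D=D_N\oplus D_Z,
\]
where $B_s$ is a self-adjoint matrix supported in a fixed compact subset of $Z^\circ$.
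Choose $\eta\in C_c^\infty(Z^\circ)$ equal to $1$ near this subset, and put
$D'=D_N\oplus D_N$.

Fix a small $\delta>0$. Cutting off the Fourier transform of the Gaussian gives
$e^{-tx^2}=a_t(x)+b_t(x)$, where $\supp\hat a_t\subset(-\delta,\delta)$ and
$b_t=O(t^\infty)$ in the Schwartz topology. The spectral density functions of our
operators grow polynomially, uniformly in $s$. So $b_t$ contributes $O(t^\infty)$ to
every trace. To $a_t$ we apply (FP). Near $\supp(1-\eta)$ we have $B_s=0$, and near
$\supp\eta$ we have $D=D'$. Hence, uniformly in $s$,
\[
q(s,t)=\Str\eta X\big(e^{-t(D'+B_s)^2}-e^{-tD'^2}\big)+O(t^\infty).
\]
The same argument, on evenly covered balls, replaces $\widetilde N$ by $N$. Now $\eta X$
is a smooth bundle endomorphism over the closed manifold $N$, and $(D'+B_s)^2$ is a
smooth family of generalized Laplacians. So these traces have expansions in the powers
$t^{j-n/2}$, $j=0,1,\dots$, which are uniform in $s$ and have smooth coefficients
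\cite[Theorems 2.30 and 2.48]{BGV}. As $n$ is odd, there is no constant term.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:MV}}

\emph{Restriction maps.} We use the same $\varphi$ on all four manifolds, with
$\hat\varphi\in C_c^\infty(-\delta,\delta)$. Here $\delta$ is so small that $K(P)$ has
distance more than $3\delta$ from $\partial P$ for $P=M_1,M_2,Z$. Let $P\subset P'$ be
two of the four manifolds. By (FP), $\varphi(D_P)$ and $\varphi(D_{P'})$ agree on forms
supported within distance $\delta$ of the lift of $K(P)$. Taking adjoints, we get
$\varphi(D_{P'})\omega=\varphi(D_P)(\omega|_P)$ near this lift, for every
$\omega\in\Omega(P')$. So restriction of forms and of Morse--Smale cochains commutes
with $F$, and defines a cochain map $\hO(P')\to\hO(P)$, $x\mapsto x|_P$.

A function $\rho\in C^\infty(N,\mathbb C)$ acts on each $\hO(P)$ by multiplication, on
cochains through its values at the critical points. This action preserves $\dom d$, and
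$[d,\rho]$ equals $d\rho\wedge$ up to a bounded operator of trace class.

\medskip\noindent
\emph{A complex partition of unity.} Choose a smooth map $\nu\colon N\to S^1\subset
\mathbb C$ that equals $1$ near $N\setminus M_2^\circ$ and $-1$ near
$N\setminus M_1^\circ$. Put $\rho_1=(1+\nu)/2$ and $\rho_2=(1-\nu)/2$. Then
$\supp\rho_i\subset M_i^\circ$, $\supp d\nu\subset Z^\circ$, and we have both
\[
\rho_1+\rho_2=1\qquad\text{and}\qquad|\rho_1|^2+|\rho_2|^2=1 .
\]
Define $G\colon\hO(M_1)\oplus\hO(M_2)\to H$ and its inverse by
\begin{align*}
G(x_1,x_2)&=(\rho_1x_1+\rho_2x_2,\ x_2|_Z-x_1|_Z),\\
G^{-1}(x,y)&=(x|_{M_1}-\rho_2y,\ x|_{M_2}+\rho_1y),
\end{align*}
where products with $\rho_i$ are extended by zero. Both maps are bounded and respect the
domains of the differentials. Since restrictions are cochain maps, $G$ carries the
differential of $\hO(M_1)\oplus\hO(M_2)$ to $d+\beta$, where
\[
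\beta(x,y)=\big(\rho_2\,d(\rho_1y)-\rho_1\,d(\rho_2y),\ 0\big).
\]
Up to a bounded operator of trace class, $\beta(x,y)$ is $(d\rho_1\wedge y,0)$. So
$\beta$ is interior.

\medskip\noindent
\emph{First deformation: removing $\beta$.} Each $d_s=d+s\beta$ makes $H$ an extension
of $\hO(Z)$ by $\hO(N)$, and is therefore exact. For $s=1$ this shows that $\hO(M_1)$
and $\hO(M_2)$ are exact. The projection $\Pi$ onto $\hO(Z)$ is local and satisfies
\[
\dot d_s=s^{-1}[d_s,\Pi],\qquad\Str(\Pi e^{-t\Delta})=0,
\]
the latter by the McKean--Singer formula for $\hO(Z)$. Lemma~\ref{lem:heat}, applied to
$Q$ and $\Pi$, verifies the hypotheses of Lemma~\ref{lem:inv}. Thus
\begin{equation}\label{eq:one}
\tau(H,d+\beta)=\tau(H,d)=\cR(N)+\cR(Z).
\end{equation}

\medskip\noindent
\emph{Second deformation: making $G$ unitary.} Put $X(x,y)=(0,\bar\nu\,x|_Z)$. This
operator is local, preserves $\dom d$ and satisfies $X^2=0$. Moreover $[d,X]$ is
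interior, because restriction is a cochain map and $\supp d\nu\subset Z^\circ$. Over
$Z$, the operator $U=(1+X)G$ is multiplication by
\[
\begin{pmatrix}1&0\\\bar\nu&1\end{pmatrix}
\begin{pmatrix}\rho_1&\rho_2\\-1&1\end{pmatrix}
=\begin{pmatrix}\rho_1&\rho_2\\-\bar\rho_2&\bar\rho_1\end{pmatrix}\in SU(2).
\]
Over $M_i\setminus Z$ it is the identity, since $\rho_i=1$ there. So $U$ is unitary. Now
consider the exact differentials
\begin{align*}
d_s&=(1+sX)(d+\beta)(1-sX)\\
&=d-s(1+sX)[d,X]+(1+sX)\beta(1-sX).
\end{align*}
The polynomial $d_s-d$ has interior coefficients, and
\[
\dot d_s=-[d_s,X],\qquad\Str(Xe^{-t\Delta})=0,
\]
the latter because $X$ is off-diagonal and $\Delta$ is diagonal. Lemma~\ref{lem:heat},
applied to $Q$ and $X$, again verifies the hypotheses of Lemma~\ref{lem:inv}. We have
$d_0=d+\beta$, and $U$ identifies $\hO(M_1)\oplus\hO(M_2)$ isometrically with $(H,d_1)$.
Hence
\[
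\tau(H,d+\beta)=\cR(M_1)+\cR(M_2).
\]
Comparing this with \eqref{eq:one} proves the theorem.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Theorem~\ref{thm:closed} we may assume that $Y=\partial M$ is not empty. Take $\cD_1$
and $Z\subset L$ from Proposition~\ref{prop:collar}. Let $M_1$ and $M_2$ be two copies of
$M$, each carrying $\cD_1$. Identify their cylinders by $(y,u)\mapsto(y,2a-u)$. This
gives a closed manifold
\[
N=M_1\cup M_2\qquad\text{with}\qquad M_1\cap M_2=Z .
\]
All data over $Z$, including the covering, are invariant under this reflection, so they
glue. The resulting pair on $N$ is Morse--Smale, because each unstable manifold lies in
the interior of one $M_i$.

The system over $Z$ is exact by Proposition~\ref{prop:cyl}. By Theorem~\ref{thm:MV} and
Proposition~\ref{prop:collar}, the systems $\cD_1$ and $\cD$ are exact, and
\[
2\,\cR(\cD)=\cR(N)+\cR(Z)=\cR(N)+\cR(Y)-\frac{\log2}2\,\chi(Y)\rk E .
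\]
It remains to apply Theorem~\ref{thm:closed} to $Y$ and $N$. As $h|_Y$ is unimodular,
$\cR(Y)=0$. As $h$ is also a product on $L$, we have $\theta(h)=0$ on $L$. The complement
of the two collars in $N$ consists of two copies of $M\setminus L$ with the original
data. Therefore
\[
\cR(N)=-\int_M\theta(h)\wedge(\nabla_{g'}f)^*\Psi(TM,g).
\]
Dividing by $2$ completes the proof.\qed

\end{document}
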